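\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\dv}{\mathop{\mathrm{div}}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]

\title{
Sharp bounds for the degree\\
and for the number of orbital topological types\\
of planar polynomial vector fields\\
without limit cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
A polynomial vector field with $N$ singular points has degree at least
$\sqrt N$. We prove that for Morse phase portraits this is, up to an additive
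constant, the only restriction: \emph{every} Morse phase portrait with $N$
singular points is realized by a polynomial field of degree less than
$\sqrt N+5$. As a consequence, structurally stable polynomial fields of degree
$n$ without limit cycles have $12^{\,n^2/2+O(n)}$ orbital topological types.
For these fields this gives the exact exponential asymptotics in the counting
problem of Khovanskii and Ilyashenko, where Fedorov had found the order of
growth $2^{\Theta(n^2)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Two planar vector fields are \emph{orbitally topologically equivalent\/} if
some homeomorphism of the plane maps the oriented trajectories of the first
onto those of the second. An equivalence class is called a \emph{type}. Which
types contain a polynomial field of degree $n$, and how many such types are
there?

With limit cycles present, these questions contain the second part of
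Hilbert's 16th problem. The maximal number of limit cycles in degree $n$ is at
least of order $n^4$ by a recent result of Lundberg~\cite{Lundberg}, and a
proof of its finiteness has been announced in~\cite{OpenAI}, but its order of
growth is unknown. Khovanskii and Ilyashenko asked for an estimate of the
number of types in spite of this. Fedorov~\cite{lower,upper} removed the nests
of limit cycles from the phase space and showed that the number $M(n)$ of
classes ``modulo limit cycles'' satisfies
\begin{equation}\label{fedorov}
c^{n^2}\le M(n)\le C^{n^2},\qquad c=10^{10^{-8}},\quad C=10^{471}.
\end{equation}
For the upper bound he attached to a field a planar graph of size $O(n^2)$ and
counted all such graphs. This leaves open which graphs actually occur. We show
that for generic fields without limit cycles, with a source at infinity,
essentially all of them do.

\subsection{Morse fields and rough fields}

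\begin{definition}\rm
A smooth vector field on $\R^2$ is a \emph{Morse field\/} if
\begin{enumerate}
\item it has finitely many singular points, all of them hyperbolic;
\item it has no closed trajectories and no saddle connections (loops
included);
\item some cycle without contact is crossed inwards, and every trajectory
meets the disc bounded by this cycle.
\end{enumerate}
\end{definition}

The last condition says that the infinite point of the sphere behaves as a
source. A Morse field with $k$ saddles has $N=2k+1$ singular points, by the
index formula. The types of Morse fields with $k$ saddles correspond to the
planar maps with $k$ edges and a marked face (Lemma~\ref{maps}).

\begin{definition}\rm
A polynomial field is \emph{rough\/} if its extension to the closed Poincar\'e
disc has only hyperbolic singular points and hyperbolic closed trajectories,
and all its saddle connections lie on the boundary of the disc.
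\end{definition}

Rough fields are structurally stable, and they are open and dense among the
fields of a given degree~\cite{Sotomayor}. We say that a rough field is
\emph{without limit cycles\/} if it has no closed trajectory in the finite
plane. In degree two, Art\'es, Kooij and Llibre~\cite{AKL} found that such
fields have 44 phase portraits on the Poincar\'e sphere.

\subsection{Main Result}

\begin{theorem}\label{main1}
Every Morse field with $N$ singular points is orbitally topologically
equivalent to a rough polynomial field of degree less than $\sqrt N+5$.
\end{theorem}

\begin{corollary}
The least degree $d$ of a polynomial field equivalent to a given Morse field
with $N$ singular points satisfies $\sqrt N\le d<\sqrt N+5$.
\end{corollary}
\begin{proof}
Suppose that the components of a field of degree $d$ have a greatest common
divisor of degree $f\ge0$. If the real zeros of this divisor are isolated,
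there are at most $f^2$ of them. By Bezout's Theorem the field has at most
$(d-f)^2$ other singular points. Hence $N\le d^2$.
\end{proof}

\begin{theorem}\label{main2}
Let $S(n)$ be the number of types of rough polynomial fields of degree at most
$n$ without limit cycles. Then
\[
S(n)=12^{\,n^2/2+O(n)}.
\]
\end{theorem}

No condition at infinity other than roughness is imposed in
Theorem~\ref{main2}. Since a field without limit cycles has no nests, we have
$M(n)\ge S(n)$. Thus for large $n$ any $c<\sqrt{12}$ can be taken
in~(\ref{fedorov}). We do not determine the growth constant of $M(n)$ itself,
which also counts degenerate fields and fields with cycles.

\begin{remark}\rm
Closed trajectories cannot be allowed in Theorem~\ref{main1}, even if they are
counted together with the singular points. Take $m$ nested cycles with
alternating directions, and a generic line through the innermost one. At the
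$2m$ outermost points where the line meets the cycles, the normal component of
the field alternates in sign. Hence the degree is at least $2m-1$.
\end{remark}

Schecter and Singer~\cite{SS} realized a wide class of phase portraits by
polynomial fields, with no estimate of the degree. Effective results concern
parts of the phase portrait: the numbers of singular points of each kind
(Itenberg and Shustin~\cite{IS}), or the position of the limit cycles (Llibre
and Rodr\'\i guez~\cite{LR}). The closest predecessor of Theorem~\ref{main1}
is the construction of exponentially many special types in~\cite{lower}.

We shall deduce the two Theorems from a statement about codes. These codes are
Mullin's encoding of planar maps with a spanning tree~\cite{Mullin}.

\begin{definition}\rm
A \emph{code of size $k$\/} consists of two families of closed intervals in
$\R$, called \emph{inner\/} and \emph{outer}, with $k$ intervals in total. All
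$2k$ endpoints are distinct, and two intervals of the same family are nested
or disjoint. Codes that differ by an increasing homeomorphism of $\R$ are
identified.
\end{definition}

Let $v$ be a Morse field. Suppose that a cycle without contact $C$ has all the
sinks inside and all the sources outside. The two stable separatrices of a
saddle inside $C$ cross $C$, and so do the two unstable separatrices of a
saddle outside $C$. Remove from $C$ a point that lies on no separatrix and
whose trajectory comes from infinity. Identify the rest of $C$, oriented
counterclockwise, with $\R$. Each saddle inside (outside) $C$ now gives an
inner (outer) interval. We call the result \emph{a code of~$v$}.

\begin{proposition}\label{technical}
Every Morse field has a code. Two Morse fields with a common code are
orbitally topologically equivalent.
\end{proposition}

This is a form of the classical classification theorem; see the Appendix.

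\begin{theorem}\label{high}
Let $n$ be a positive even number. Every code of size $k$, where
$1\le k\le n^2/2$, is a code of a rough polynomial Morse field of degree
$n+3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main1}]
If $N=1$, take a linear stable focus. Otherwise let $n$ be the least positive
even number with $n^2\ge N-1$. Then $n<\sqrt N+2$. Apply
Proposition~\ref{technical} and Theorem~\ref{high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By formula~(5.1) of~\cite{Tutte}, the number of rooted planar maps with $k$
edges is
\begin{equation}\label{tutte}
a_k=\frac{2\cdot3^k(2k)!}{k!\,(k+2)!}=12^{\,k+O(\log k)}.
\end{equation}
A map has at most $4k$ rootings, so there are at least $a_k/(4k)$ types of
Morse fields with $k$ saddles. Take the even number $m\in\{n-4,n-3\}$ and
$k=m^2/2$. By Proposition~\ref{technical} and Theorem~\ref{high}, all these
types are counted in $S(n)$. This gives the lower bound. The upper bound is
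Proposition~\ref{count}.
\end{proof}

It remains to prove Theorem~\ref{high}. In Section~\ref{SingularPoints} we
construct a Hamiltonian with one large family of ovals and $k$ tiny separatrix
loops, using almost all the critical points allowed by Bezout's Theorem. In
Section~\ref{structure} we turn the ovals into spirals in such a way that one
spiral runs through all the saddles, and then we break the loops. A broken loop
absorbs or emits a thin band of trajectories, as in Cherry's
flow~\cite{Cherry}; the width of the band is given by the usual
Poincar\'e--Pontryagin integral. In Section~\ref{combinatorics} we adjust the
widths and positions of the bands to the given code. The main difficulty is
economy. About $n^2$ widths and positions have to be prescribed, and the field
has only about $n^2$ coefficients.

\section{Singular points}\label{SingularPoints}

For a function $F$ we write $X_F=(-F_y,F_x)$.

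\begin{definition}\rm
A \emph{well\/} of a divergence-free field is a closed disc bounded by a
nondegenerate saddle and a separatrix loop, such that the only singular point
in its interior is a nondegenerate center, and the other two separatrices of
the saddle lie outside the disc. A well of $F$ is a well of $X_F$.
\end{definition}

A well is bounded by a level curve of a local Hamiltonian. Therefore it
persists, and moves continuously, under $C^2$-small perturbations of this
Hamiltonian.

Fix $n=2a$ and integers $p,q\ge0$ with $1\le k=p+q\le n^2/2$. The wells will be
indexed by the set
\[
\mathcal J=\{-q,\dots,-1\}\cup\{1,\dots,p\}.
\]
For $j\in\mathcal J$ put $j'=j-1$ if $j>0$, and $j'=j+1$ if $j<0$. Fix also a
nonempty open cone $\Cone\subset(0,\infty)^{\mathcal J}$.

\begin{proposition}\label{hamiltonian}
There are a polynomial $K$ of degree $n+2$ with positive definite leading form
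and a polynomial $\phi$ of degree at most $n-1$ with the following properties.
\begin{enumerate}
\item $K$ has $k$ disjoint wells $D_j$, $j\in\mathcal J$. Its only other
critical point is a nondegenerate minimum $O$.
\item There are regular level curves $\Gamma_{-q},\dots,\Gamma_p$ of $K$. They
are ovals around $O$, each lying inside the previous one, and $D_j$ lies
between $\Gamma_{j'}$ and $\Gamma_j$.
\item $\phi<0$ on $D_j$ for $j>0$, and $\phi>0$ on $D_j$ for $j<0$. The vector
$\bigl(\iint_{D_j}|\phi|\bigr)_j$ belongs to $\Cone$.
\item Polynomials of degree at most $n-1$ take arbitrary values at the $k$
saddles.
\end{enumerate}
\end{proposition}

The proof occupies this Section.

\subsection{A grid of cusps}\label{grid}

Take real numbers $x_1<\dots<x_a$ and $y_1<\dots<y_n$. Set
\[
A(x)=\prod_{i=1}^a(x-x_i),\qquad B(y)=\prod_{l=1}^n(y-y_l),\qquad
H=\int_0^xA^2+\int_0^yB.
\]
The polynomial $H$ has degree $n+1$. Its critical points are the $n^2/2$ points
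of the grid $Z=\{(x_i,y_l)\}$, and each of them is a cusp.

Let $b_1$ be the largest even number not exceeding $a$, and let $b_2=n-b_1$.
Thus $b_2$ is even and $a\le b_2\le a+1$. We divide the rows of the grid into
two groups, of $b_1$ and $b_2$ consecutive rows. The first group is the lower
one if $p\ge q$, and the upper one otherwise. Write $B=B_1B_2$, where $B_\nu$
vanishes on the rows of group $\nu$. Since $b_1$ and $b_2$ are even, each
$B_\nu$ is positive on the rows of the other group, and $B>0$ between the
groups.

The grid can be chosen so that
\begin{itemize}
\item[(a)] all the values of $H$ on the upper group exceed all its values on
the lower group;
\item[(b)] the values of $H$ on $Z$ are pairwise distinct.
\end{itemize}
Indeed, move the two groups to a large distance $L$ from each other. The
integral of $B$ over the gap is positive and of order $L^{n+1}$, while $H$
varies by $O(L^n)$ within a group. This gives (a). Next, the difference of the
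values of $H$ at two grid points is a polynomial in the $x_i$ and $y_l$. It is
not identically zero, because $A^2\ge0$ and the integral of $B$ between two
neighbouring roots does not vanish. So a small generic displacement gives (b).

\subsection{Opening the cusps}

Let $W$ be a polynomial of degree at most $n$ with no zeros on $Z$. Call
$c\in Z$ \emph{open\/} if $W(c)>0$. For $\eta>0$ set
\[
H_\eta=H-\eta\int_0^xW(s,y)\,ds.
\]

\begin{lemma}\label{opening}
For small $\eta$ the polynomial $H_\eta$ has a well $D_c$ near every open point
$c$, and no other critical points. As $\eta\to0$, the well shrinks to $c$, and
its area and its saddle $s_c$ satisfy
\[
\mathrm{area}(D_c)\sim\gamma_c\,(\eta W(c))^{5/4},\qquad
A(s_c)\sim\sigma_c\sqrt{\eta W(c)}.
\]
The constants $\gamma_c>0$ and $\sigma_c=\pm1$ do not depend on $W$.
\end{lemma}
\begin{proof}
Outside any fixed neighbourhood of $Z$ we have
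$|\nabla H(z)|\ge\mathrm{const}\cdot(1+|z|)^n$, and the gradient of the
perturbation is $O(\eta(1+|z|)^n)$. So the critical points tend to $Z$. Near
$c=(x_i,y_l)$ the equation $\partial_yH_\eta=0$ defines a graph
$y=y_l+O(\eta)$. On this graph the other equation is $A^2=\eta W$. It has no
solutions if $W(c)<0$, and exactly two if $W(c)>0$.

Put $\alpha=A'(x_i)$, $\beta=B'(y_l)$, and substitute
$x=x_i+\eta^{1/2}u/\alpha$, $y=y_l+\eta^{3/4}w$. Then
\[
\eta^{-3/2}\bigl(H_\eta-H_\eta(c)\bigr)\longrightarrow
\frac1\alpha\left(\frac{u^3}3-W(c)\,u\right)+\frac{\beta w^2}2
\]
coefficientwise. If $W(c)>0$, the limit has a well. Its saddle lies at
$u=\sigma_c\sqrt{W(c)}$, where $\sigma_c=-\mathop{\mathrm{sign}}(\alpha\beta)$.
By quasihomogeneity its area is proportional to $W(c)^{5/4}$.
\end{proof}

Polynomials of degree $n-1$ are far from taking arbitrary values on $Z$, since
all the multiples of $A$ vanish there. The next Lemma shows that this defect
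disappears once the cusps are opened. Its proof is a monodromy argument of the
kind used for the uniform position principle.

\begin{lemma}\label{independent}
For a dense set of polynomials $W$ the following holds. If $\eta$ is small
enough, then polynomials of degree at most $n-1$ take arbitrary values at the
saddles $s_c$.
\end{lemma}
\begin{proof}
Let $Z_0$ be the set of points $(x_i,y_l)$ with $i+l\le n+1$, and let
$Z_1=Z\setminus Z_0$. Let $V_0$ and $V_1$ be spanned, respectively, by the
products
\[
\prod_{\mu<i}(x-x_\mu)\prod_{\nu<l}(y-y_\nu),\quad(x_i,y_l)\in Z_0,
\]
\[
\prod_{\mu>i}(x-x_\mu)\prod_{\nu>l}(y-y_\nu),\quad(x_i,y_l)\in Z_1.
\]
The degrees are at most $n-1$ in $V_0$ and at most $a-2$ in $V_1$. The
evaluation maps $V_0\to\R^{Z_0}$ and $V_1\to\R^{Z_1}$ are triangular with
nonzero diagonal, hence bijective.

For $u=(u_c)_{c\in Z}$ let $\Delta(u)$ be the determinant of the map
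\begin{equation}\label{eval}
(f_0,f_1)\mapsto\bigl(f_0(c)+u_cf_1(c)\bigr)_{c\in Z},\qquad
f_0\in V_0,\quad f_1\in V_1.
\end{equation}
It has degree at most one in each $u_c$. It is not identically zero, because
for $u=0$ on $Z_0$ and $u=1$ on $Z_1$ the matrix is block triangular with
invertible blocks.

Substitute $u_c=\sigma_c\sqrt{W(c)}$, with any branch of the root at the points
that are not open. Suppose that the result vanishes on an open set of
polynomials $W$. Then so do all its analytic continuations in the complex space
of polynomials of degree at most $n$. The hyperplanes $\{W(c)=0\}$ in this
space are distinct, so a loop around one of them changes the sign of a single
$u_c$. Hence $\Delta$ vanishes on a product of two-point sets $\{u_c,-u_c\}$.
This forces $\Delta\equiv0$, a contradiction.

Thus (\ref{eval}) is invertible for a dense set of $W$. In particular its rows
with open $c$, which are real, are linearly independent. The polynomial
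$f_0+\eta^{-1/2}Af_1$ has degree at most $n-1$. By Lemma~\ref{opening} its value
at $s_c$ tends to $f_0(c)+u_cf_1(c)$ as $\eta\to0$. So the evaluation map at the
saddles is onto for small $\eta$.
\end{proof}

\subsection{Prescribing the integrals}\label{masses}

We now choose $W$ and $\phi$. Neither of them can be interpolated on the whole
grid. We let $W$ control the first group of rows and $\phi$ the second.

Put $k_2=\min(k,ab_2)$ and $k_1=k-k_2$. Then $k_1\le ab_1$ and $k_1\le k_2$, so
$k_1\le\max(p,q)$. Choose an affine function $\ell$ without zeros on $Z$ that is
positive at exactly $k_2$ points of the second group. Select these points and
any $k_1$ points of the first group. Denote the selected points by $c_j$,
$j\in\mathcal J$, in the order of decreasing values of $H$. By (a), the selected
points of the first group all have positive indices if $p\ge q$, and all have
negative indices otherwise. Put $\sigma=-1$ in the former case and $\sigma=1$ in
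the latter.

For a large number $R$ set
\[
W=W_1+R\,B_1(y)\,\ell(x,y),\qquad \phi=\phi_2+\sigma R^{5/4}B_2(y).
\]
(If $b_1=0$, omit $W_1$ and the second term of $\phi$.) Here $W_1$ has degree
less than $a$ in $x$ and less than $b_1$ in $y$, so it can take arbitrary values
on the first group. Likewise $\phi_2$ has degree less than $a$ in $x$ and less
than $b_2$ in $y$, and it can take arbitrary values on the second group. We have
$\deg W\le n$ and $\deg\phi\le n-1$.

Take $W_1$ positive at the selected points of the first group and negative at
its other points. For large $R$ the open points are then exactly the selected
ones. At a selected point $c$, as $R\to\infty$,
\[
R^{-5/4}\gamma_c\,W(c)^{5/4}\phi(c)\longrightarrow
\begin{cases}
\sigma\gamma_c\,W_1(c)^{5/4}B_2(c)&\text{in the first group},\\[2pt]
\gamma_c\,\bigl(B_1(c)\ell(c)\bigr)^{5/4}\phi_2(c)&\text{in the second group}.
\end{cases}
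\]
Fix any vector $(\mu_j)\in\Cone$. We can choose $W_1$ and $\phi_2$ so that the
limit at $c_j$ equals $-\mu_j$ for $j>0$ and $\mu_j$ for $j<0$. Now fix a large
$R$, move $W$ slightly into the dense set of Lemma~\ref{independent}, and fix a
small $\eta$.

Since $\Cone$ is an open cone, Lemmas~\ref{opening} and~\ref{independent} show
that the wells $D_j=D_{c_j}$ of $H_\eta$ have properties 3 and 4 of
Proposition~\ref{hamiltonian}. By (b), the intervals $H_\eta(D_j)$ are disjoint
and decrease with $j$. The leading form $G$ of $H_\eta$ is close to
$(x^{n+1}+y^{n+1})/(n+1)$, so we may also assume that
\begin{equation}\label{monotone}
G_x+G_y>0\quad\text{outside the origin}.
\end{equation}

\subsection{Closing the level curves}

\begin{lemma}\label{closing}
There is a positive definite form $U$ of degree $n+2$ such that for small
$\delta>0$ the critical points of $K=H_\eta+\delta U$ are the continuations of
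those of $H_\eta$ and one nondegenerate minimum $O$. Moreover, $K(O)\to-\infty$
as $\delta\to0$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{hamiltonian}]
Take $K$ from the Lemma. For small $\delta$ properties 1, 3 and 4 hold. The
intervals $K(D_j)$ are disjoint, decrease with $j$, and lie above $K(O)$.

Let $h>K(O)$ lie outside these intervals. The level $\{K=h\}$ is a nonempty
union of ovals that miss the wells. A well has total index zero, so each oval
surrounds $O$. Suppose there are two ovals, and remove the interiors of the
wells from the closed annulus between them. On the remaining compact set $K$
attains a maximum or a minimum different from $h$. It cannot be attained at a
regular interior point, so it is attained on a loop, and hence at a saddle. But
near the saddle and outside the well $K$ takes both larger and smaller values.

Therefore $\{K=h\}$ is a single oval, and it bounds $\{K\le h\}$. Taking one
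value $h$ in each gap between the intervals $K(D_j)$, one above them and one
below them, we obtain property 2.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{closing}]
By~(\ref{monotone}) there are linear coordinates $(\xi,\zeta)$ with $G_\xi>0$
outside the origin. Put $U=(\tau\xi^2+\zeta^2)^{a+1}$ with a small $\tau>0$.

The critical points of $G$ on the ellipse $U=1$ are given by
$\zeta G_\xi=\tau\xi G_\zeta$. This implies $\xi\ne0$. For $t=\zeta/\xi$ the
equation reads $t=\tau\psi(t)$, where $\psi=G_\zeta(1,t)/G_\xi(1,t)$. Both $\psi$
and $\psi'$ are bounded on $\R$, so for small $\tau$ there is exactly one
solution, and it is simple. Thus $G$ has two critical points on the ellipse,
both nondegenerate. Since $G$ is odd, they are a positive maximum and a negative
minimum. For $e$ on the ellipse and $\rho>0$ we have
\[
(G+U)(\rho e)=\rho^{n+1}G(e)+\rho^{n+2}.
\]
Hence $G+U$ has exactly one critical point outside the origin. It is a
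nondegenerate minimum with a negative value.

We now consider three regions. By~(\ref{monotone}),
$|\nabla H_\eta(z)|\ge\mathrm{const}\cdot|z|^n$ for $|z|\ge R_0$, if $R_0$ is
large. So $K$ has no critical points in $R_0\le|z|\le r_0/\delta$ if $r_0$ is
small. In $|z|\le R_0$ the polynomial $K$ is a small perturbation of $H_\eta$,
whose critical points are nondegenerate. Finally, the polynomials
$\delta^{n+1}K(z/\delta)$ tend to $G+U$ and have the same leading form $U$. So
for $r_0$ and then $\delta$ small, $K$ has exactly one critical point in
$|z|\ge r_0/\delta$. It is a nondegenerate minimum, with a negative value of
order $\delta^{-n-1}$.
\end{proof}

\section{The structure of the field}\label{structure}

Let $K$ and $\phi$ be as in Proposition~\ref{hamiltonian}. Move the origin to
$O$. Let $(r,\theta)$ be the polar coordinates and let $E=(x,y)$ be the Euler
field. Set
\[
Y=\left(\int_0^x\phi(s,y)\,ds,\ 0\right)-\lambda r^nE,\qquad
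\dv Y=\phi-\lambda(n+2)r^n.
\]
We fix $\lambda>0$ so small that property 3 of Proposition~\ref{hamiltonian}
holds with $\dv Y$ in place of $\phi$. We shall look for our field in the form
\begin{equation}\label{field}
v=r^2X,\qquad X=X_{K+g}-\epsilon\,\frac E{r^2}+\kappa Y,
\end{equation}
where $\deg g\le n-1$ and $0<\kappa\ll\epsilon\ll1$. The field $v$ is
polynomial of degree $n+3$. Outside $O$ it has the same trajectories as $X$,
and $\dv X=\kappa\dv Y$.

By the \emph{length\/} $|J|$ of an arc without contact $J$ we mean the absolute
value of the flux of $X$ through it.

\subsection{Cells}

\begin{definition}\rm
A \emph{cell\/} is a compact annulus $\mathcal A$ with a divergence-free field
$X_0$ that enters $\mathcal A$ transversally through one boundary circle (the
\emph{entry\/}) and leaves it transversally through the other (the
\emph{exit\/}). The field has a well $D\subset\mathcal A$ and no singular points
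outside $D$.
\end{definition}

\begin{lemma}\label{cell}
In a cell, the stable separatrix outside $D$ comes from a point $\alpha$ of the
entry, and the unstable separatrix outside $D$ goes to a point $\beta$ of the
exit. All the other trajectories outside $D$ pass from the entry to the exit.
\end{lemma}
\begin{proof}
The flux through a simple closed curve in $\mathcal A$ is zero if the curve is
contractible. Otherwise it equals the flux through the entry, up to sign. A
nonclosed trajectory cannot cross a short transversal segment twice, since this
would produce a simple closed curve with small nonzero flux. So a
semitrajectory outside $D$ that stays in $\mathcal A$ is closed or tends to the
saddle.

A closed trajectory has zero flux, so it bounds a disc of total index one. This
disc contains the center but not the saddle, so it lies in $D$. Similarly, a
second separatrix loop would bound a disc $D'\subset\mathcal A$. The
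Hamiltonian is single-valued on $D'$ and constant on the boundary of
$D'\setminus D$. It would have an extremum in the interior of $D'\setminus D$,
which is impossible.
\end{proof}

Now perturb a cell to $X=X_0+X_f+\kappa Y$, where $f$ runs over a
finite-dimensional space of polynomials. For small $(\kappa,f)$ the two
separatrices of Lemma~\ref{cell} continue, and the points $\alpha$ and $\beta$
depend smoothly on $(\kappa,f)$. We call them the \emph{reference points\/} of
the cell.

\begin{lemma}\label{perturbed}
Suppose that $\dv Y<0$ on $D$, and put $m=\iint_D|\dv Y|$. For small $\kappa>0$
and small $f$ the following statements hold.
\begin{enumerate}
\item The singular points of $X$ in $\mathcal A$ are a hyperbolic saddle and a
hyperbolic sink. There are no closed trajectories and no loops.
\item Both stable separatrices come from the entry. They cut out a closed arc
$J$ whose interior points tend to the sink. One end of $J$, always the same
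one, is $\alpha$.
\item The trajectories map the rest of the entry homeomorphically onto the exit
without $\beta$. Putting $T(J)=\beta$, we obtain a continuous monotone map $T$
from the entry to the exit.
\item As $(\kappa,f)\to0$, we have $|J|=\kappa m+o(\kappa)$. If $J'$ is an arc of
the entry that shrinks to the unperturbed point $\alpha$, then
$|T(J')|=|J'\setminus J|+o(\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1.} The center becomes a sink, since $\dv X=\kappa\dv Y$. A
noncontractible closed trajectory or loop is impossible, because the flux
through it would differ from the flux through the entry by $O(\kappa)$.

By Lemma~\ref{cell}, every point outside $D$ leaves $\mathcal A$ under the flow
of $X_0$ in at least one direction of time. By compactness, for small
$(\kappa,f)$ every invariant subset of $\mathcal A$ lies in a neighbourhood of
$D$ where $\dv Y<0$. A contractible closed trajectory or loop would bound an
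invariant disc, contrary to Green's formula. This proves 1.

\emph{Step 2.} By the Poincar\'e--Bendixson Theorem both stable separatrices
come from the entry. Together with an arc $J$ of the entry they bound a disc
$\Omega\subset\mathcal A$. The interior points of $\Omega$ cannot reach the
exit, so they tend to the sink. Thus the sink lies in $\Omega$, and all the
points outside $\Omega$ reach the exit. Exactly one unstable separatrix lies
outside $\Omega$, and it goes to $\beta$. All the other points of the exit come
from the entry. The arc $J$ depends continuously on the parameters, which run
over a connected set, so $\alpha$ is always the same end of $J$. This proves 2
and 3.

\emph{Step 3.} Take a point $z$ in the interior of $D$ and a closed trajectory
of $X_0$ around it. Follow a nearby trajectory of $X$ for one turn, and close it
up by a transversal segment. We get a disc in the interior of $D$ that contains
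$z$. By Green's formula the segment is crossed inwards, so the disc is
positively invariant. Hence $z\in\Omega$ for small $(\kappa,f)$.

If $z$ lies neither in $D$ nor on a separatrix of $X_0$, then its
$X_0$-trajectory passes from a point of the entry other than $\alpha$ to the
exit. So for small $(\kappa,f)$ the point $z$ belongs neither to $\Omega$ nor to
a trajectory starting on $J'$.

By dominated convergence, the area of the symmetric difference of $\Omega$ and
$D$ tends to zero. So does the area of the set $\Omega'$ swept out by the
trajectories starting on $J'\setminus J$. Green's formula gives
\[
|J|=-\kappa\iint_\Omega\dv Y,\qquad
|T(J')|-|J'\setminus J|=\kappa\iint_{\Omega'}\dv Y,
\]
and 4 follows.
\end{proof}

If $\dv Y>0$ on $D$, the Lemma applies to $-X$.

\subsection{A spiral through all the saddles}

For $\kappa=0$ the field $X$ in (\ref{field}) is Hamiltonian, with the
multivalued Hamiltonian
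\[
F=K+g+\epsilon\theta.
\]
This function is well defined modulo $2\pi\epsilon$.

\begin{proposition}\label{spiral}
For small $\epsilon>0$ there is a polynomial $g_0=O(\epsilon)$ of degree at most
$n-1$ such that the field $X_0=X_{K+g_0}-\epsilon E/r^2$ has the following
properties.
\begin{enumerate}
\item It has $k$ wells, close to the wells of $K$, and no other singular points
in $\R^2\setminus\{O\}$.
\item It has cycles without contact $C_{-q},\dots,C_p$, close to the ovals
$\Gamma_j$ and crossed inwards. Thus for $j\in\mathcal J$ the annulus
$\mathcal A_j$ between $C_{j'}$ and $C_j$ is a cell.
\item On the common circle of two neighbouring cells their reference points
coincide.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a branch of $\theta$ near each well. The values of $F$ at the $k$ saddles
depend smoothly on $(\epsilon,g)$. At $(0,0)$ their differential with respect to
$g$ is the evaluation map at the saddles, and this map is onto by
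Proposition~\ref{hamiltonian}. The vector of these values at $g=0$ is within
$O(\epsilon)$ of the lattice $(2\pi\epsilon\Z)^k$. By the Implicit Function
Theorem there is $g_0=O(\epsilon)$ for which it belongs to this lattice.

Let us check 1. On compact sets not containing $O$, the field $X_0$ is a small
perturbation of $X_K$. At a singular point of $X_0$ we have
\[
E(K+g_0)=0,\qquad |\nabla(K+g_0)|=\epsilon/r.
\]
The first equation fails for large $r$, since the leading form of $K$ is
positive definite. Near $O$ we have $EK\ge\mathrm{const}\cdot r^2$, so the first
equation gives $r=O(\epsilon)$. Then the left side of the second equation is
$O(\epsilon)$, while its right side is bounded away from zero. This proves 1.

Near $\Gamma_j=\{K=h_j\}$ take coordinates $(K,t)$, where $t\in\R/2\pi\Z$
increases counterclockwise. The function $b=\theta-t$ is single-valued there.
Define $C_j$ by the equation $K+g_0+\epsilon b=h_j$. For small $\epsilon$ this is
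a graph over the $t$-circle, and on it $F=h_j+\epsilon t$. Hence $X_0$ crosses
$C_j$ transversally and inwards, which proves 2.

Moreover, $F$ maps $C_j$ bijectively onto $\R/2\pi\epsilon\Z$. It is constant
along the trajectories and vanishes modulo $2\pi\epsilon$ at the saddles. So
every reference point on $C_j$ is the unique zero of $F$ on $C_j$. This proves
3.
\end{proof}

We fix $\epsilon$ and $g_0$, and from now on $D_j$ denotes the wells of $X_0$.
We take $\epsilon$ so small that $\dv Y$ keeps its sign on each of them, that
polynomials of degree at most $n-1$ still take arbitrary values at the saddles,
and that
\begin{equation}\label{mj}
(m_j)_{j\in\mathcal J}\in\Cone,\qquad\text{where }m_j=\iint_{D_j}|\dv Y|.
\end{equation}

\subsection{The global phase portrait}

Put $g=g_0+f$ in~(\ref{field}), where $\deg f\le n-1$. By
Lemma~\ref{perturbed}, for small $\kappa>0$ and small $f$ the cell
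$\mathcal A_j$ contains a sink if $j>0$ and a source if $j<0$.

\begin{proposition}\label{global}
Let $\kappa>0$ and $f$ be small. If $v$ has no connections between distinct
saddles, then $v$ is a rough Morse field. The cycle $C_0$ has all the sinks
inside and all the sources outside. The trajectories outside $C_{-q}$ come from
infinity.
\end{proposition}
\begin{proof}
Near $O$ we have $v=-\epsilon E+O(r^2)$, so $O$ is a hyperbolic sink. The
derivative of $K+g$ along $X$ is
\[
-\left(\frac\epsilon{r^2}+\kappa\lambda r^n\right)E(K+g)+\kappa\,O(r^{2n+1}).
\]
For large $r$ we have $E(K+g)\ge\mathrm{const}\cdot r^{n+2}$. So this derivative
is negative outside a disc independent of $\kappa$ and $f$. Therefore all
positive semitrajectories are bounded, and all singular points and closed
trajectories lie in a fixed compact set. The singular points of $r^2X_0$ are
nondegenerate, so $v$ has no singular points other than $O$ and those in the
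cells.

A closed trajectory cannot cross a cycle $C_j$, and it cannot lie in a cell. If
it lies inside $C_p$ or outside $C_{-q}$, then it surrounds $O$. In this case
the outward flux of $X$ through it is $-2\pi\epsilon+O(\kappa)\ne0$, which is
absurd. By the Poincar\'e--Bendixson Theorem, every trajectory outside $C_{-q}$
comes from infinity and crosses $C_{-q}$. Loops are excluded by
Lemma~\ref{perturbed}. Thus $v$ is a Morse field.

The leading homogeneous part of $v$ is $r^2(\delta X_U-\kappa\lambda r^nE)$. Its
angular component does not vanish, so the boundary of the Poincar\'e disc is a
closed trajectory. The multiplier of this trajectory is determined by the
leading part. The form $U$ strictly decreases along the trajectories of the
leading part, so the multiplier differs from one. Hence $v$ is rough.
\end{proof}

\subsection{Shifting the separatrices}

There are $k-1$ cycles $C_j$ that separate two cells, namely those with
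$-q<j<p$. Each of them carries two reference points. Let $o_j(\kappa,f)$ be the
signed length of the short arc of $C_j$ from one of them to the other.

\begin{lemma}\label{shift}
For any numbers $t_j$, $-q<j<p$, there is a smooth family $f(\kappa)$ with
$f(0)=0$ such that $o_j(\kappa,f(\kappa))=\kappa t_j$ for all $j$.
\end{lemma}
\begin{proof}
The functions $o_j$ are smooth and vanish at $(0,0)$. Up to sign and an additive
constant, $o_j(0,f)$ is the difference of the values of the Hamiltonian
$K+g_0+f+\epsilon\theta$ at the saddles of the two adjacent cells. Its
differential at $f=0$ is the difference of the values of $f$ at these saddles.
These $k-1$ differentials are linearly independent, and the Implicit Function
Theorem applies.
\end{proof}

\section{Combinatorics}\label{combinatorics}

\subsection{Realization of a code}

Fix a code with $p$ inner intervals $I_1,\dots,I_p$ and $q$ outer intervals
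$I_{-1},\dots,I_{-q}$. Number them so that, within each family,
$I_i\subset I_j$ implies $|i|\le|j|$. The \emph{weight\/} of $I_j$ is the length
of the part of $I_j$ not covered by the other intervals of its family that it
contains. The weights are positive. They depend on the placement of the
endpoints on the line, and not only on their order.

\begin{lemma}\label{cone}
The vectors of weights of all the placements of a code form an open cone.
\end{lemma}
\begin{proof}
A placement can be dilated. Also, the lengths of the $k$ intervals can be varied
independently by moving their right endpoints slightly. The weights are obtained
from the lengths by a triangular linear map with ones on the diagonal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{high}]
Carry out the constructions of Sections~\ref{SingularPoints}
and~\ref{structure} for the cone of Lemma~\ref{cone}. By~(\ref{mj}) we can place
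the code on the line so that $I_j$ has weight exactly $m_j$.

\emph{Step 1. The model.} Put $\pi_0(t)=t$. For $j\in\mathcal J$ let $\pi_j(t)$
be the signed length of the part of $[0,t]$ not covered by the intervals $I_i$
of the family of $I_j$ with $|i|\le|j|$. Then $\pi_{j'}(I_j)$ is an interval of
length $m_j$, and
\[
\pi_j=T_j^*\circ\pi_{j'},
\]
where $T_j^*$ collapses this interval to a point and has slope one elsewhere.
The endpoints of $I_j$ do not belong to the earlier intervals of its family. So
$\pi_{j'}$ is strictly increasing near these endpoints.

\emph{Step 2. The choice of $f$.} Apply Lemma~\ref{perturbed} to the cell
$\mathcal A_j$, reversing time if $j<0$. In both cases we obtain an arc
$J_j\subset C_{j'}$, reference points $\alpha_j\in\partial J_j$ and
$\beta_j\in C_j$, and a monotone map $T_j:C_{j'}\to C_j$. Orient all the cycles
counterclockwise.

Let $\alpha_j^*$ be the left or the right endpoint of $\pi_{j'}(I_j)$, according
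to which end of $J_j$ the point $\alpha_j$ is. Let $\beta_j^*$ be the point
$\pi_j(I_j)$. By Lemma~\ref{shift} we can choose $f=f(\kappa)$ so that, on every
cycle with two reference points, the signed length between them is $\kappa$
times the difference of the corresponding starred numbers.

Near the reference points of each cycle, use the signed length divided by
$\kappa$ as a coordinate. By the choice of $f$, the origins can be placed so
that $\alpha_j$ and $\beta_j$ have the coordinates $\alpha_j^*$ and $\beta_j^*$
for all $j$. Statement 4 of Lemma~\ref{perturbed} now says that, as
$\kappa\to0$,
\[
J_j\to\pi_{j'}(I_j),\qquad T_j\to T_j^*,
\]
the latter uniformly on compact sets.

\emph{Step 3. The separatrices.} Let $j>0$. The monotone map
\[
\Pi_j=T_{j-1}\circ\dots\circ T_1:C_0\to C_{j-1}
\]
tends to $\pi_{j-1}$. By Step 1, the preimage under $\Pi_j$ of each end of $J_j$
shrinks, in our coordinate, to the corresponding endpoint of $I_j$. In
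particular $\Pi_j^{-1}(J_j)\to I_j$.

Suppose that a stable separatrix of the saddle in $\mathcal A_j$ comes from the
saddle in $\mathcal A_i$, where $0<i<j$. Then the preimage of the corresponding
end of $J_j$ contains $\Pi_i^{-1}(J_i)$. The latter arc tends to $I_i$, so it
does not shrink to a point, and we have a contradiction. Hence for small
$\kappa$ both stable separatrices of the saddle in $\mathcal A_j$ cross $C_0$,
at points close to the endpoints of $I_j$.

In the same way, for $j<0$ both unstable separatrices of the saddle in
$\mathcal A_j$ cross $C_0$, at points close to the endpoints of $I_j$. The $2k$
endpoints are distinct. So these $2k$ points of $C_0$ are distinct and lie in
the order prescribed by the code.

Every saddle connection would either end at a saddle inside $C_0$ or begin at a
saddle outside $C_0$. It would therefore cross $C_0$, and give two coinciding
points among the $2k$ points. Thus there are no connections, and $v$ is a rough
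Morse field by Proposition~\ref{global}.

Finally, take a point of $C_0$ with a fixed coordinate to the left of all the
intervals. For small $\kappa$ its negative semitrajectory misses all the arcs
$J_j$ with $j<0$, so it comes from infinity. The code of $v$ read from this
point is the given code.
\end{proof}

\subsection{Counting rough fields}

\begin{proposition}\label{count}
$S(n)\le12^{\,n^2/2+O(n)}$.
\end{proposition}
\begin{proof}
Let $v$ be a rough field of degree at most $n$ without limit cycles. Let it have
$N\le n^2$ finite singular points, $k$ of which are saddles. If the boundary of
the Poincar\'e disc is a closed trajectory, then $v$ or $-v$ is a Morse field
with $k\le n^2/2$. By Lemma~\ref{maps} and~(\ref{tutte}) this gives at most
$12^{\,n^2/2+O(\log n)}$ types.

Otherwise the boundary contains singular points, at most $2n+2$ of them. The
index formula on the double of the disc gives $2k\le N+n$. At a boundary saddle
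the two boundary arcs are both incoming or both outgoing. So there are no
polycycles, and every limit set is a singular point.

Let $\Gamma$ be the union of the boundary, the sinks, and the closures of the
unstable separatrices. We regard a finite saddle with its two unstable
separatrices as one edge. Then $\Gamma$ has at most $k+4n+4$ edges. Every point
of the disc outside $\Gamma$ comes from a source. Hence each inner face of
$\Gamma$ is the open cell of points coming from one source, finite or infinite,
and $\Gamma$ is connected.

Root $\Gamma$ at its outer face. Label each boundary vertex as a sink, a source,
or a saddle of one of the two kinds. Within a face, the stable separatrices are
disjoint arcs from the source to the saddles on its border. So the labelled map
determines all the separatrices up to a homeomorphism, and therefore it
determines the type (see the Appendix). The number of labelled maps is at most
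\[
4^{2n+2}\sum_{j\le(n^2+n)/2+4n+4}a_j=12^{\,n^2/2+O(n)}.\qedhere
\]
\end{proof}

\appendix

\section{Appendix: Proof of Proposition~\ref{technical}}

We use the classification of flows by their separatrices (\cite{ALGM}, \S29,
Theorems~75 and~76; see also~\cite{Peixoto} and~\cite{OS}) in the following
form.

\medskip\noindent\emph{Consider two smooth fields on the sphere, or on the
closed disc and tangent to its boundary. Suppose that their singular points are
hyperbolic and that all their limit sets are singular points. Suppose that a
homeomorphism matches their sinks, sources, saddles, oriented separatrices and
oriented boundary arcs. Then there is an orbital topological equivalence that
matches the singular points in the same way.}

\medskip
For a Morse field we apply this statement on the sphere, with a source at the
infinite point.

\subsection{The map of a Morse field}

Let $\Gamma(v)$ be the graph whose vertices are the sinks of a Morse field $v$.
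Each of its edges consists of a saddle and its two unstable separatrices.

\begin{lemma}\label{maps}
The graph $\Gamma(v)$ is connected. The types of Morse fields with $k$ saddles
correspond bijectively to the connected graphs on the sphere with $k$ edges and
a marked face, considered up to homeomorphism.
\end{lemma}
\begin{proof}
Every point of the sphere outside $\Gamma(v)$ comes from a source. So the faces
are the basins of repulsion of the sources. They are open discs, and hence the
graph is connected. We mark the face of the infinite point. An equivalence
clearly preserves the marked graph.

Conversely, in each face the stable separatrices form a star, which joins the
source to the sides of the edges. Such a star is unique up to homeomorphism, so
the marked graph determines the type. Finally, any connected graph on the sphere
defines a handle decomposition: discs around the vertices, bands along the
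edges, and discs in the faces. A gradient field of the corresponding Morse
function has this graph.
\end{proof}

\subsection{Existence of a code}

Choose a spanning tree of $\Gamma(v)$. Surround each sink by a small disc whose
boundary is crossed inwards. Surround each edge of the tree by a thin band whose
sides are crossed inwards. Near the saddle these sides are parallel to the
unstable manifold, and they are continued by narrowing flow boxes along the two
separatrices. After rounding the corners we obtain a disc bounded by a cycle
without contact. It contains all the sinks and no sources, so it defines a code.

\subsection{The code determines the type}

Let $C$ be a cycle that defines a code of $v$. The stable manifolds of the inner
saddles are disjoint chords of the disc bounded by $C$. They cut this disc into
regions. All the interior points of a region tend to sinks, and by connectedness
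to the same sink. In a given region, this sink is joined by separatrices to the
saddles on the bordering chords and to the endpoints of the outer intervals on
the bordering arcs of $C$. There are no other separatrices in the region.

The picture outside $C$ is the same, with sources instead of sinks. The infinite
source lies in the region adjacent to the removed point of $C$.

Now let two fields have a common code. Take a homeomorphism of the two cycles
that matches the codes and the removed points. Extend it first to the chords,
then to the stars in the regions, and then, by the Schoenflies Theorem, to the
whole sphere. The extension fixes the infinite point and matches the singular
points and the oriented separatrices. By the classification theorem the fields
are orbitally topologically equivalent.\qed

\end{document}
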